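\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cut}{\operatorname{Cut}_E}
\newcommand{\Reg}{\mathcal R_E}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{lem}{{\sc Lemma}}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Sharp reverse Agmon estimates]{Sharp reverse Agmon estimates for smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_h$ be $L^2$-normalized eigenfunctions of $-h^2\Delta_g+V$ on a closed manifold, where $g$ and $V$ are smooth and the eigenvalues tend to a regular value $E$ of $V$. Under control and monotonicity assumptions, Toth and Wu gave a lower bound for $u_h$ in the forbidden region with rate $\tau_0d_E$, where $d_E$ is the Agmon distance and $\tau_0\ge1$. They left open whether one can take $\tau_0=1$.

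We prove the lower bound with $\tau_0=1$ along each minimal Agmon geodesic, up to its cut point. No monotonicity or analyticity is assumed, and control is needed only at the foot of the geodesic. If $u_h$ has norm at least $e^{-\epsilon^{3/2}/h}$ on the $\epsilon$-ball about the foot, the Agmon bound is attained up to a factor $e^{-C\epsilon/h}$. This holds down to $\epsilon=(h\log\frac1h)^{2/3}$, and both powers of $\epsilon$ are optimal. We characterize the points at which the Agmon rate is attained, and show that $\tau_0=1$ can fail past the cut locus, even under the assumptions of Toth and Wu. Sharp restriction and nodal intersection bounds follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected $C^\infty$ Riemannian manifold of dimension $n\ge2$, let $V\in C^\infty(M;\R)$, and fix a regular value $E\in(\min V,\max V)$. Put $q:=V-E$. The allowed region, the caustic and the forbidden region are
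$$\Omega_E:=\{q\le0\},\qquad \Lambda_E:=\{q=0\},\qquad \Omega_E^c=\{q>0\}.$$
We study solutions of
$$(-h^2\Delta_g+V-E(h))\,u_h=0,\qquad \|u_h\|_{L^2(M)}=1,$$
with $E(h)$ close to $E$. Balls $B(x,r)$ are taken in the metric $g$.

\subsection{Agmon estimates and their reversal}
Let $d_E(x)$ be the distance from $x$ to $\Omega_E$ in the Agmon metric $g_E:=q_+\,g$. It is Lipschitz, with $|\nabla d_E|^2\le q_+$ a.e. When $E(h)\to E$, the Agmon--Lithner estimates \cite{Hel,HS} give
\begin{equation}\label{agmon0}
|u_h(x)|\le e^{-(d_E(x)-o(1))/h}.
\end{equation}

Toth and Wu \cite{TW} considered the reverse inequality in a Fermi collar $U_E(r_0)=\{|y_n|<r_0\}$, where $y_n$ is the signed $g$-distance to $\Lambda_E$. Their \emph{control} assumption is that, for each fixed $\epsilon>0$, the mass of $u_h$ in $\{-\epsilon/2\le q\le0\}$ is at least $C(\epsilon)h^N$. Their \emph{monotonicity} assumption is that $\partial_{y_n}V\ge c>0$ in the collar. For the annuli $A(\delta_1,\delta_2)=\{\delta_1<y_n<\delta_2\}$ with $0<\delta_1<\delta_2<r_0$, their main theorem reads
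\begin{equation}\label{tw}
\|e^{\tau_0d_E/h}u_h\|_{H^1_h(A(\delta_1,\delta_2))}\ge C(\epsilon)e^{-O(\epsilon)/h},\qquad
\tau_0=\Big(\frac{\max_{U_E(r_0)}\partial_{y_n}V}{\min_{U_E(r_0)\cap\Omega_E^c}\partial_{y_n}V}\Big)^{1/2}.
\end{equation}
In general $\tau_0>1$, and $\tau_0$ does not tend to $1$ as $r_0\to0$ unless $|\nabla V|$ is constant on $\Lambda_E$. So there is an exponential gap between \eqref{agmon0} and \eqref{tw}. Whether \eqref{tw} holds with $\tau_0=1$ is left open in \cite{TW}.

The purpose of this paper is to settle that question, and to find the optimal error. Our estimates are uniform in the range
\begin{equation}\label{range}
0<h\le h_0,\qquad \max\Big\{|E(h)-E|,\ \big(h\log\tfrac1h\big)^{2/3}\Big\}\le\epsilon\le\epsilon_0 .
\end{equation}
Thus $\epsilon$ may be fixed, or may shrink with $h$ almost to the Airy scale $h^{2/3}$.

\begin{defn}\label{control}
The eigenfunction $u_h$ is \emph{$\epsilon$-controlled at} $y\in\Lambda_E$ if
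$$\|u_h\|_{L^2(B(y,\epsilon))}\ge e^{-\epsilon^{3/2}/h}.$$
It is \emph{$\epsilon$-controlled} if this holds with the shell $\{|q|\le\epsilon\}$ in place of the ball.
\end{defn}

A sequence satisfying the control assumption of \cite{TW} is $\epsilon$-controlled for each fixed $\epsilon$ and all small $h$.

From each $y\in\Lambda_E$ there issues a distinguished unit-speed $g_E$-geodesic $\gamma_y$, the trajectory of a particle released from rest at $y$ in the potential $-V$ (see subsection \ref{rays}).

\begin{defn}\label{raydef}
Let $\ell(y)>0$ be the largest $t$ with $d_E(\gamma_y(t))=t$. We call $\gamma_y((0,\ell(y)])$ the \emph{minimal ray} with \emph{foot} $y$. We set
$$\Cut:=\{\gamma_y(\ell(y)):y\in\Lambda_E\},\qquad \Reg:=\Omega_E^c\setminus\Cut .$$
\end{defn}

The minimal rays cover $\Omega_E^c$. The set $\Reg$ is open and dense in $\Omega_E^c$, and each $x\in\Reg$ lies on just one minimal ray, whose foot we denote by $\pi(x)$.

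Our main result, Theorem \ref{thm1}, says that if $u_h$ is $\epsilon$-controlled at $\pi(x)$, then
\begin{equation}\label{upshot1}
e^{-C\epsilon/h}\le\|e^{d_E/h}u_h\|_{L^2(B(x,C\sqrt\epsilon))}\le e^{C\epsilon/h},
\end{equation}
uniformly for $x$ in compact subsets of $\Reg$. It follows that for $\epsilon$-controlled $u_h$,
\begin{equation}\label{upshot2}
\|e^{d_E/h}u_h\|_{L^2(A(\delta_1,\delta_2))}\ge e^{-C\epsilon/h},\qquad \text{provided }\ \delta_1<\dist_g(\Lambda_E,\Cut).
\end{equation}
This is \eqref{tw} with $\tau_0=1$ and without monotonicity. Theorem \ref{thm2} adds a converse: the rate in \eqref{agmon0} is attained at $x\in\Omega_E^c$ if and only if $x$ lies on a minimal ray near whose foot $u_h$ is not exponentially small.

\begin{rem}
(i) Some restriction on $\delta_1$ is needed in \eqref{upshot2}. In subsection \ref{counter} we give a single-well example which satisfies all the assumptions of \cite{TW}, and in which \eqref{tw} is false with $\tau_0=1$.

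(ii) The loss $e^{-C\epsilon/h}$ in \eqref{upshot1} really occurs throughout the range \eqref{range}, and the exponent $3/2$ in Definition \ref{control} cannot be lowered (subsection \ref{optimal}).
\end{rem}

In one dimension, matching upper and lower bounds are classical; see \cite{LL} for uniform versions. For excited states in higher dimensions, the closest earlier work is that of Martinez \cite{Ma} on \emph{analytic} double wells. Using analytic microlocal analysis, he propagated exponential smallness along the minimal geodesics joining the wells, and showed that the optimal tunnelling rate is governed by subexponential mass near their feet. Dalla Venezia and Martinez \cite{DM} extended this to shape resonances. In the analytic category, the qualitative picture in Theorem \ref{thm2} therefore goes back to \cite{Ma}. Wu \cite{Wu} obtained the sharp exponent, again for analytic data, close to a hypersurface in $\Omega_E^c$ on which $u_h$ is assumed to satisfy a Neumann condition. For smooth data, Canzani and Toth \cite{CT2} gave local lower bounds near the projected support of a defect measure, with a multiple of the Riemannian distance as the rate. To our knowledge, the sharp rate is new for smooth data, and the quantitative bound \eqref{upshot1} is new also for analytic data.

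As in \cite{TW}, we cross the caustic by a Carleman estimate with a perturbed Airy weight. We also borrow two other devices: choosing the weight through a differential inequality that dominates the second fundamental form \cite{GT}, and lowering the weight tangentially in order to localize \cite{CT2}. We first make a conformal change which turns the potential into the Fermi coordinate. We then build a weight that stays within $O(\epsilon)$ of $d_E$ on a tube of width $O(\sqrt\epsilon)$ about the whole ray.

In section \ref{restriction} we prove the analogue of \eqref{upshot1} for $L^p$ norms on hypersurfaces. In section \ref{nodal} we consider analytic surfaces, where Canzani and Toth \cite{CT1} bounded the number of zeros of $u_h$ on a separating curve $H\subset\Omega_E^c$ by $C_Hh^{-1}$, and \cite{TW} estimated $C_H$. For curves transversal to the rays, with control at every point of $\pi(H)$, we obtain the sharp bound $C\sqrt\epsilon\,h^{-1}$. Section \ref{examples} contains the examples.

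\section{Carleman estimates along a minimal ray}\label{carleman}

We assume \eqref{range} throughout. Constants are independent of $h$, $\epsilon$ and $u_h$, and $h_0,\epsilon_0$ are decreased finitely many times. For fixed $C,N$ and small $h_0$, \eqref{range} gives
\begin{equation}\label{absorb}
e^{-\epsilon^{3/2}/h}\le h,\qquad Ch^2\le\epsilon^3,\qquad Ch\le\epsilon,\qquad Ch^{-N}\le e^{\epsilon/h}.
\end{equation}
We write $\mu:=E(h)-E$, so that $|\mu|\le\epsilon$.

\subsection{Minimal rays and conformal Fermi coordinates}\label{rays}
For $y\in\Lambda_E$, let $X(s,y)$ solve
$$\nabla_s\dot X=2\nabla V(X),\qquad X(0,y)=y,\quad \dot X(0,y)=0.$$
Then $|\dot X|^2=4q(X)$. By Maupertuis' principle, $X(\cdot,y)$ is a reparametrized $g_E$-geodesic as long as $q>0$. Its $g_E$-length is $S(s,y)=2\int_0^sq(X)\,ds'$, and $\gamma_y$ is this curve parametrized by $S$.

Since $X$ is even and $S$ is odd in $s$, Whitney's theorem on even functions \cite{Wh} gives smooth $G$ and $\sigma$ with
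$$X=G(s^2,y),\quad S=s^3\sigma(s^2,y),\qquad \partial_1G(0,y)=\nabla V(y),\quad \sigma(0,y)=\tfrac23|\nabla V(y)|^2.$$
So $(s^2,y)$ are smooth coordinates, up to the boundary, on a one-sided collar of $\Lambda_E$. We have $\partial_sS=\frac12|\dot X|^2$. Also $\partial_yS=\frac12\langle\dot X,\partial_yX\rangle$, because both sides vanish at $s=0$ and have $s$-derivative $2\partial_y(q\circ X)$. Hence $\nabla S=\dot X/2$ and $|\nabla S|^2=q$ in the collar. The $g_E$-length of a path in the collar is thus at least the variation of $S$ along it, and so $S=d_E$ near $\Lambda_E$.

For small $\delta>0$, it follows that $(\{d_E\ge\delta\},g_E)$ is a compact Riemannian manifold with smooth boundary. On it, $d_E-\delta$ is the distance to the boundary and the $\gamma_y$ are the normal geodesics. The standard theory of the boundary cut locus \cite[Section 2.1]{KKL} now shows that the minimal rays cover $\Omega_E^c$, that $\ell$ is positive and continuous, and that $(t,y)\mapsto\gamma_y(t)$ is a diffeomorphism of $\{0<t<\ell(y)\}$ onto $\Reg$. Its inverse is $(d_E,\pi)$.

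\begin{lem}\label{normalform}
On a neighbourhood of $\Reg\cup\Lambda_E$ there are a smooth function $a>0$ and coordinates $(\rho,y)\in\R\times\Lambda_E$, with $y=\pi$ on $\Reg$, such that
$$\tilde g:=ag=d\rho^2+k(\rho,y,dy),\qquad d_E=\tfrac23\rho_+^{3/2}.$$
The function $v:=a^{-(n-2)/4}u_h$ satisfies
\begin{equation}\label{airy}
\tilde Pv=0,\qquad \tilde P:=-h^2\Delta_{\tilde g}+\rho+F,
\end{equation}
where $F$ is real, and $|F|+|\nabla F|\le C\epsilon$ on the part of any fixed compact set where $\rho\ge-5\epsilon$.
\end{lem}

\begin{proof}
On $\Reg\cup\Lambda_E$ put $\rho=(\frac32d_E)^{2/3}$. Near $\Lambda_E$ this equals $s^2(\frac32\sigma)^{2/3}$, which is a smooth defining function. So $a:=q/\rho$ is smooth and positive up to $\Lambda_E$, and we extend it smoothly across $\Lambda_E$. The equation $|\nabla d_E|_g^2=q$ becomes $|d\rho|_{\tilde g}=1$, and the rays are the gradient lines of $\rho$. Thus $(\rho,\pi)$ are the Fermi coordinates of $\Lambda_E$ for $\tilde g$, and we extend them as such to small $\rho<0$.

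By the conformal covariance of the Laplacian,
$$\Delta_g(a^{(n-2)/4}v)=a^{(n+2)/4}(\Delta_{\tilde g}-V_1)v$$
for a fixed smooth real function $V_1$. This gives \eqref{airy} with $F=(q/a-\rho)-\mu/a+h^2V_1$. The first term is smooth and vanishes for $\rho\ge0$, so the bound on $F$ follows.
\end{proof}

\subsection{Upper bounds}
We need the Agmon estimates with an explicit error. Elliptic regularity on balls of radius $h$ gives
\begin{equation}\label{local}
|u_h(x)|+h|\nabla u_h(x)|\le Ch^{-n/2}\|u_h\|_{L^2(B(x,h))}.
\end{equation}

\begin{lem}\label{energy}
Let $D\subset\Omega_E^c$ be open, and let $f$ be Lipschitz on $\overline D$ with $|\nabla f|^2\le q-2\epsilon$ a.e.\ in $D$. Then, with $C=C(M,g,V)$,
$$\|e^{f/h}u_h\|_{L^2(D)}\le C\epsilon^{-1/2}\sup_{\partial D}e^{f/h}|u_h|.$$
\end{lem}

\begin{proof}
Treating real and imaginary parts separately, we may take $u_h$ real. Let $w=e^{f/h}u_h$ and $m=\sup_{\partial D}|w|$. The function $W=(w-m)_+$, extended by zero outside $D$, is Lipschitz. Testing the equation against $e^{f/h}W$ gives
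\begin{align*}
0&=\int_D h^2|\nabla W|^2-mh\langle\nabla f,\nabla W\rangle+(q-\mu-|\nabla f|^2)\,wW\\
&\ge\epsilon\|W\|_{L^2}^2-\frac{m^2}4\int_D|\nabla f|^2 .
\end{align*}
Hence $\|w_+\|_{L^2(D)}\le C\epsilon^{-1/2}m$. The same argument applies to $-w$.
\end{proof}

We record two consequences. First, suppose that $q\ge q_0>0$ on $D$ and only $|\nabla f|^2\le q$. Applying the lemma to $(1-2\epsilon/q_0)f$ gives
\begin{equation}\label{comparison}
\|e^{f/h}u_h\|_{L^2(D)}\le e^{C\epsilon/h}\sup_{\partial D}e^{f/h}|u_h|,
\end{equation}
where $C$ depends on $D$ and $f$ only through $q_0$ and $\sup|f|$.

Second, Lemma \ref{normalform} and compactness give $q\ge c\,d_E^{2/3}$ on $\Omega_E^c$. Take
$$D=\{q>2\epsilon\},\qquad f=\int_0^{d_E}\Big(1-\frac{2\epsilon}{c\,t^{2/3}}\Big)_+dt .$$
Then $f=0$ outside $D$, and $|\nabla f|^2\le(1-2\epsilon/q)\,q$ in $D$. Since $t^{-2/3}$ is integrable at $0$, we have $f\ge d_E-C\epsilon$. Lemma \ref{energy}, \eqref{local} and \eqref{absorb} now give a constant $C_0$ such that
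\begin{equation}\label{agmon}
e^{d_E/h}\big(|u_h|+h|\nabla u_h|\big)\le e^{C_0\epsilon/h}\quad\text{on }M.
\end{equation}

\subsection{Carleman bounds in a thin tube}

\subsubsection{Model computation}
This paragraph only motivates the choice of weight. Conjugate the symbol $\xi_\rho^2+|\eta|_k^2+\rho$ by a weight $\psi(\rho)$ with $(\psi')^2=\rho+\omega(\rho)$ and $\psi'>0$. The characteristic set is $\{\xi_\rho=0,\ |\eta|_k^2=\omega\}$. On it, the Poisson bracket of the real and imaginary parts equals
$$2\psi'\big(\omega'-\partial_\rho|\eta|_k^2\big)\ge2\psi'(\omega'-C\omega).$$
The term $\partial_\rho|\eta|_k^2$ has no sign. (It is not included in the bracket computation in the arXiv version of \cite{TW}; we use no result of that paper.) However, it is proportional to $\omega$. The inequality $\omega'>C\omega$ is linear, so it has solutions of size $O(\epsilon)$ on any bounded interval. For these, $\psi=d_E+O(\epsilon)$.

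\subsubsection{The weight function}
Fix a compact set $K\subset\Reg$ and a point $x\in K$. Use normal coordinates $y$ on $\Lambda_E$ centred at $\pi(x)$, so that $x=(\rho_1,0)$. Let $\kappa,R\ge1$ be constants, to be chosen in this order and before $\epsilon_0,h_0$. Put
$$T:=\{-5\epsilon<\rho<\rho_1+\epsilon,\ |y|<R\sqrt\epsilon\},\qquad r:=\rho+6\epsilon .$$
Note that $r>\epsilon$ on $T$. For small $\epsilon_0$, all these tubes lie in a fixed compact subset of the domain of Lemma \ref{normalform}. Hence all constants below are uniform in $x\in K$. Define
\begin{gather*}
\omega:=\epsilon\Big(e^{\kappa\sqrt r}-\frac\epsilon r\Big)\ge0,\qquad \psi'(\rho):=\sqrt{r+\omega},\quad\psi(-\epsilon)=0,\\
\phi(\rho,y):=\psi(\rho)-b(y),\qquad b(y):=|y|^2/R .
\end{gather*}
The first term of $\omega$ will dominate the errors coming from $k$ and $b$. The second is needed when $\epsilon$ is close to the Airy scale.

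\begin{lem}\label{carl}
There is a choice of $\kappa$, independent of $R$, such that for small $\epsilon_0,h_0$,
$$\|e^{\phi/h}\tilde Pe^{-\phi/h}w\|^2\ge h\epsilon\|w\|^2,\qquad w\in C_0^\infty(T).$$
Here the norms are those of $L^2(dv_{\tilde g})$.
\end{lem}

\begin{proof}
All operations in this proof refer to $\tilde g$. The operator has real coefficients, so we may take $w$ real. Write $e^{\phi/h}\tilde Pe^{-\phi/h}=P_1+hP_2$, where
\begin{gather*}
P_1=-h^2\Delta-Q,\qquad P_2=2\nabla\phi\cdot\nabla+\Delta\phi,\\
Q=|\nabla\phi|^2-\rho-F=6\epsilon+\omega+|\nabla b|^2-F.
\end{gather*}
Integration by parts gives
\begin{align}
2\langle P_1w,P_2w\rangle&=\int4h^2\,\nabla^2\phi(\nabla w,\nabla w)+\big(2\nabla\phi\cdot\nabla Q-h^2\Delta^2\phi\big)w^2,\label{id1}\\
h^2\|\nabla w\|^2&=\langle P_1w,w\rangle+\int Qw^2.\label{id2}
\end{align}

Take $\epsilon_0$ so small that $\omega\le1$ on $T$. In the rest of the proof, $C,C_1,C_2$ are independent of $\kappa$ and $R$. On $T$ we have
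$$\sqrt r\le\psi'\le C,\qquad\psi''>0,\qquad|\partial b|\le C\sqrt\epsilon,\qquad|\partial^2b|\le C.$$
It follows that
\begin{equation}\label{hess}
\nabla^2\phi=\psi''\,d\rho^2+\psi'\,\nabla^2\rho-\nabla^2b\ge-C_1\tilde g,\qquad Q\le C\epsilon e^{\kappa\sqrt r}.
\end{equation}
Next, $\nabla\phi=\psi'\partial_\rho-\nabla b$, and $\nabla b$ is tangent to the level sets of $\rho$. Moreover, $\partial_\rho|\nabla b|^2=O(\epsilon)$ and $\partial_y|\nabla b|^2=O(\sqrt\epsilon)$. Hence $|\nabla\phi\cdot\nabla(|\nabla b|^2-F)|\le C\epsilon$, and
\begin{equation}\label{main}
2\nabla\phi\cdot\nabla Q\ge2\sqrt r\,\omega'-C\epsilon=\kappa\epsilon e^{\kappa\sqrt r}+2\epsilon^2r^{-3/2}-C\epsilon .
\end{equation}
Finally, since $\epsilon<r\le C$, we have $|\partial_\rho^j(r+\omega)|\le C_\kappa r^{1-j}$ for $j\le3$. As $r+\omega\ge r$, this gives $|\psi^{(j)}|\le C_\kappa r^{3/2-j}$ for $1\le j\le4$. By \eqref{absorb},
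\begin{equation}\label{fourth}
h^2|\Delta^2\phi|\le C_\kappa h^2r^{-5/2}\le C_\kappa\frac{h^2}{\epsilon^3}\,\epsilon^2r^{-3/2}\le\epsilon^2r^{-3/2}.
\end{equation}

Inserting \eqref{id2}--\eqref{fourth} in \eqref{id1}, we obtain
$$2\langle P_1w,P_2w\rangle\ge-4C_1\langle P_1w,w\rangle+(\kappa-C_2)\,\epsilon\int e^{\kappa\sqrt r}w^2 .$$
Choose $\kappa=C_2+2$. Then
\begin{align*}
\|(P_1+hP_2)w\|^2&\ge\|P_1w\|^2-4C_1h\|P_1w\|\|w\|+2h\epsilon\|w\|^2\\
&\ge(2h\epsilon-4C_1^2h^2)\|w\|^2\ge h\epsilon\|w\|^2.\qedhere
\end{align*}
\end{proof}

With $\kappa$ now fixed, $(\psi')^2\le\rho+C\epsilon$. Integrating from $-\epsilon$, we find
\begin{equation}\label{relate}
\psi\le\tfrac23\rho_+^{3/2}+C_3\epsilon=d_E+C_3\epsilon\quad\text{on }T,
\end{equation}
with $C_3$ independent of $R$. We fix $R:=4(C_0+C_3+1)$.

\subsubsection{Propagation of the control}
Suppose that $u_h$ is $\epsilon$-controlled at $\pi(x)$. The ball $B(\pi(x),\epsilon)$ lies in a coordinate box of size $C\epsilon$. After replacing $\epsilon$ by a fixed multiple, we may therefore assume that
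\begin{equation}\label{box}
\|u_h\|_{L^2(T_0)}\ge e^{-\epsilon^{3/2}/h},\qquad T_0:=\{|\rho|\le\epsilon,\ |y|\le\epsilon\}.
\end{equation}
Choose $\chi\in C_0^\infty(T)$ equal to $1$ on $\{-4\epsilon\le\rho\le\rho_1,\ |y|\le R\sqrt\epsilon/2\}$, with $\partial^\alpha\chi=O(\epsilon^{-|\alpha|})$. Since $h\le\epsilon$, the function $\tilde P(\chi v)=[\tilde P,\chi]v$ is bounded by $C(|u_h|+h|\nabla u_h|)$. It is supported in the union of
$$T_-=T\cap\{\rho\le-4\epsilon\},\qquad T_{\rm side}=T\cap\{|y|\ge R\sqrt\epsilon/2\},\qquad T_+=T\cap\{\rho\ge\rho_1\}.$$
Lemma \ref{carl}, applied to $w=e^{\phi/h}\chi v$, gives
\begin{equation}\label{three}
c\sqrt{h\epsilon}\,\|e^{\phi/h}u_h\|_{L^2(T_0)}\le\big\|e^{\phi/h}(|u_h|+h|\nabla u_h|)\big\|_{L^2(T_-\cup T_{\rm side}\cup T_+)}.
\end{equation}

On $T_0$ we have $\phi\ge-\epsilon^2\ge-\epsilon^{3/2}$. By \eqref{box} and \eqref{absorb}, the left side of \eqref{three} is at least $he^{-2\epsilon^{3/2}/h}\ge e^{-3\epsilon^{3/2}/h}$.

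On $[-4\epsilon,-\epsilon]$ we have $\psi'\ge\sqrt{2\epsilon}$, so $\phi\le-4\epsilon^{3/2}$ on $T_-$. Since $\|u_h\|_{H^1_h(M)}=O(1)$, the contribution of $T_-$ is $O(e^{-4\epsilon^{3/2}/h})$.

On $T_{\rm side}$ we have $b\ge R\epsilon/4$, so $\phi\le d_E-(C_0+1)\epsilon$ by \eqref{relate}. By \eqref{agmon}, the contribution of $T_{\rm side}$ is $O(e^{-\epsilon/h})=O(e^{-4\epsilon^{3/2}/h})$.

These two contributions are $O(he^{-3\epsilon^{3/2}/h})$, so they can be absorbed. The $h$-neighbourhood of $T_+$ lies in $B(x,C\sqrt\epsilon)$. Using \eqref{relate}, \eqref{local} and the Lipschitz continuity of $d_E$, we conclude that
\begin{equation}\label{UPSHOT}
\tfrac12e^{-3\epsilon^{3/2}/h}\le Ch^{-n/2}e^{C_3\epsilon/h}\,\|e^{d_E/h}u_h\|_{L^2(B(x,C\sqrt\epsilon))}.
\end{equation}

Now suppose only that $u_h$ is $\epsilon$-controlled. The shell $\{|q|\le\epsilon\}$ is covered by at most $C\epsilon^{1-n}\le h^{-n}$ balls $B(y,C\epsilon)$ with $y\in\Lambda_E$. On one of them $u_h$ has norm at least $h^{n/2}e^{-\epsilon^{3/2}/h}\ge e^{-(n+1)\epsilon^{3/2}/h}$. So $u_h$ is $C'\epsilon$-controlled at some point of $\Lambda_E$, which may depend on $h$.

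Let $A\subset\Omega_E^c$ be an open set meeting every minimal ray. Being open, it meets each ray before the cut point. Since $\pi$ is an open map and $\Lambda_E$ is compact, there is a compact $K\subset A\cap\Reg$ with $\pi(K)=\Lambda_E$. Then \eqref{UPSHOT} applies, with $C'\epsilon$ in place of $\epsilon$, at some point of $K$, and the ball lies in $A$ if $\epsilon_0$ is small. Together with \eqref{absorb} and \eqref{agmon}, this proves our main result.

\begin{theo}\label{thm1}
Let $g$ and $V$ be $C^\infty$ and let $E$ be a regular value of $V$.

{\rm(i)} For each compact $K\subset\Reg$ there are $C,\epsilon_0,h_0>0$ with the following property. If \eqref{range} holds, $x\in K$, and $u_h$ is $\epsilon$-controlled at $\pi(x)$, then
$$e^{-C\epsilon/h}\le\|e^{d_E/h}u_h\|_{L^2(B(x,C\sqrt\epsilon))}\le e^{C\epsilon/h}.$$

{\rm(ii)} For each open $A\subset\Omega_E^c$ meeting every minimal ray there are $C,\epsilon_0,h_0>0$ such that, if \eqref{range} holds and $u_h$ is $\epsilon$-controlled, then
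$$e^{-C\epsilon/h}\le\|e^{d_E/h}u_h\|_{L^2(A)}\le e^{C\epsilon/h}.$$
\end{theo}

Every minimal ray joins $\Lambda_E$ to $\Cut$, so (ii) contains \eqref{upshot2}.

\subsection{Where the Agmon rate is attained}
Consider a sequence $u_h$ with $h\to0$ and $E(h)\to E$. Then \eqref{range} holds for each fixed small $\epsilon$ and all small $h$. Call $x\in M$ \emph{saturated} if, for every neighbourhood $U$ of $x$,
\begin{equation}\label{sat}
\limsup_{h\to0}\,h\log\|e^{d_E/h}u_h\|_{L^2(U)}=0.
\end{equation}
By \eqref{agmon} the left side is never positive. The saturated points form a closed set. For $x\in\Lambda_E$ the definition is unchanged if the weight $e^{d_E/h}$ is dropped, because $d_E$ is continuous and vanishes at $x$. We call the saturated points of $\Lambda_E$ \emph{control points}.

Let $y$ be a control point. For each fixed $\epsilon$, a subsequence of $u_h$ is $\epsilon$-controlled at $y$. By Theorem \ref{thm1}(i), the left side of \eqref{sat} is at least $-C\epsilon$ for any neighbourhood of $\gamma_y(t)$, $0<t<\ell(y)$, and all small $\epsilon$. So these points are saturated, and by closedness so is $\gamma_y(\ell(y))$.

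Conversely, let $x\in\Omega_E^c$, and let $Y\subset\Lambda_E$ be the compact set of feet of the minimal rays through $x$. Suppose $Y$ contains no control point. We use an Agmon argument of the type found in \cite{HS}. By compactness and \eqref{local}, there are an open set $U\supset Y$ and $\eta>0$ with
$$e^{d_E/h}|u_h|\le e^{-\eta/h}\quad\text{on }U\text{ for small }h.$$
Choose a small $\delta\in(0,d_E(x))$ such that $\gamma_y(\delta)\in U$ for all $y\in Y$. Let $D$ be the component of $\{d_E>\delta\}$ containing $x$. Put $f(z)=d_E(x)-\dist(z,x)$, where the distance is that of $(\overline D,g_E)$.

On $\partial D$ we have $f\le\delta=d_E$. Equality holds only at the boundary points nearest to $x$, and these are the points $\gamma_y(\delta)$, $y\in Y$. After decreasing $\eta$, we therefore have $f\le d_E-\eta$ on $\partial D\setminus U$. Now \eqref{comparison} and \eqref{agmon} give
$$\|e^{f/h}u_h\|_{L^2(D)}\le e^{(C\epsilon-\eta)/h}.$$
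Here $\epsilon$ is arbitrarily small, $f$ is continuous and $f(x)=d_E(x)$. So $x$ is not saturated. This establishes the following characterization.

\begin{theo}\label{thm2}
Let $g$ and $V$ be $C^\infty$, let $E$ be a regular value of $V$, and let $E(h)\to E$. A point of $\Omega_E^c$ is saturated if and only if it lies on a minimal ray whose foot is a control point.
\end{theo}

\begin{rem}\label{full}
Call $y\in\Lambda_E$ a \emph{full} control point if $h\log\|u_h\|_{L^2(U)}\to0$ for every neighbourhood $U$ of $y$. Applying Theorem \ref{thm2} to subsequences shows that \eqref{sat} then holds with $\lim$ along the minimal ray from $y$. In particular, if all points of $\Lambda_E$ are full control points, then
\begin{equation}\label{ldp}
\lim_{h\to0}h\log\|u_h\|_{L^2(U)}=-\inf_Ud_E\qquad\text{for every nonempty open }U\subset\Omega_E^c.
\end{equation}
\end{rem}

\section{Sharp $L^p$ restriction lower bounds}\label{restriction}

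Let $H\subset\Reg$ be a smooth embedded hypersurface transversal to the rays, and let $K\subset H$ be compact. Suppose that $x\in K$ and that $u_h$ is $\epsilon$-controlled at $\pi(x)$. We apply Theorem \ref{thm1} at a point beyond $H$, and then return to $H$ using \eqref{comparison}.

Use coordinates $(t,y)$ with $t=d_E$ and $x=(t_1,0)$. In these coordinates $g_E$ is $dt^2$ plus a tangential metric. Fix $\delta>0$ so that, for all $x\in K$, the boxes $\{|t-t_1|\le3\delta,\ |y|\le\delta\}$ lie in one compact subset of $\Reg$. Near $x$, the hypersurface $H$ is a graph $t=\theta(y)$ with $|\partial\theta|\le C$. For a new large constant $R$, put
\begin{gather*}
D=\{\theta(y)<t<t_1+3\delta,\ |y|<R\sqrt\epsilon\},\\
f=(1-C_4\epsilon)\,t-\frac{R\epsilon}\delta(t-t_1-2\delta)_+-\frac{|y|^2}R .
\end{gather*}
Here $C_4$ is chosen, independently of $R$, so that $|d(|y|^2/R)|^2_{g_E}\le C_4\epsilon$ on $D$. For small $\epsilon_0$ we have $0\le\partial_tf\le1-C_4\epsilon$. Hence $|df|^2_{g_E}\le1$, that is, $|\nabla f|^2_g\le q$.

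Let $B$ be the ball of Theorem \ref{thm1}(i) centred at $(t_1+\delta,0)$. For large $R$ and small $\epsilon_0$, it lies in $D\cap\{t<t_1+2\delta\}$, and $f\ge d_E-C\epsilon$ on $B$. On the graph we have $f\le d_E$, and on the rest of $\partial D$ we have $f\le d_E-R\epsilon$. Theorem \ref{thm1}, \eqref{comparison} and \eqref{agmon} give
$$e^{-C_5\epsilon/h}\le\sup_{|y|\le R\sqrt\epsilon}\big(e^{d_E/h}|u_h|\big)(\theta(y),y)+e^{(C_0-R)\epsilon/h},$$
with $C_5$ independent of $R$. Taking $R\ge C_0+C_5+1$, we find a point $z\in H\cap B(x,C\sqrt\epsilon)$ with
\begin{equation}\label{point}
e^{d_E(z)/h}|u_h(z)|\ge e^{-C\epsilon/h}.
\end{equation}

Transversality is not needed for separating hypersurfaces. Suppose that $H=\partial D$, where $\overline D\subset\Omega_E^c$ and $D$ meets every minimal ray, and that $u_h$ is $\epsilon$-controlled. Then Theorem \ref{thm1}(ii) and \eqref{comparison} with $f=d_E$ give a point $z\in H$ satisfying \eqref{point}.

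In both cases, \eqref{agmon} shows that $e^{d_E/h}u_h$ has Lipschitz constant at most $e^{C\epsilon/h}$. So \eqref{point} persists, up to a factor $2$, on a ball in $H$ about $z$ of radius $e^{-C'\epsilon/h}\le\sqrt\epsilon$. Integrating over this ball yields the following theorem.

\begin{theo}\label{thm3}
Let $1\le p\le\infty$. In each case below there are $C,\epsilon_0,h_0>0$ for which the statement holds in the range \eqref{range}.

{\rm(i)} Let $H\subset\Reg$ be a smooth embedded hypersurface transversal to the rays, and let $K\subset H$ be compact. If $x\in K$ and $u_h$ is $\epsilon$-controlled at $\pi(x)$, then
$$\|e^{d_E/h}u_h\|_{L^p(H\cap B(x,C\sqrt\epsilon))}\ge e^{-C\epsilon/h}.$$

{\rm(ii)} Let $H$ be the smooth boundary of an open set $D\Subset\Omega_E^c$ which meets every minimal ray. If $u_h$ is $\epsilon$-controlled, then
$$\|e^{d_E/h}u_h\|_{L^p(H)}\ge e^{-C\epsilon/h}.$$
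\end{theo}

\begin{rem}
For the level sets $H_t=\{d_E=t\}$ with $0<t<\min\ell$, part (ii) and \eqref{agmon} give the exact rate $\|u_h\|_{L^p(H_t)}=e^{-(t+O(\epsilon))/h}$.
\end{rem}

\section{Sharp nodal intersection bounds}\label{nodal}

In this section only, $n=2$ and $(M,g,V)$ is real-analytic. Then $X$ and $S$ are analytic, and so $d_E$ is analytic on $\Reg$. As in \cite{TZ,CT1,TW}, we count zeros by complexification. The gain comes from complexifying $w:=e^{d_E/h}u_h$, which has the same zeros as $u_h$ but grows much more slowly. It solves
\begin{equation}\label{weq}
-h^2\Delta_gw+2h\langle\nabla d_E,\nabla w\rangle+(h\Delta_gd_E-\mu)w=0\quad\text{in }\Reg .
\end{equation}
Qualitative bounds of the following kind were obtained microlocally in \cite{Ma,DM}.

\begin{lem}\label{complex}
Let $B'\Subset B\Subset\Reg$ be balls in an analytic chart, and let $N\ge1$. For small $\epsilon_0,h_0$, the function $w$ extends holomorphically to $\{x+i\xi:x\in B',\ |\xi|<N\sqrt\epsilon\}$, and $|w|\le e^{C_N\epsilon/h}$ there.
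\end{lem}

\begin{proof}
The function $u_h(x)e^{it/h}$ is annihilated by $\Delta_g+(q-\mu)\partial_t^2$. Near $\overline B\times\R$ this operator is elliptic with analytic coefficients, uniformly for small $\mu$. The radius of analyticity of solutions of such an equation depends only on the operator \cite{MN}. So $u_h$ and $w$ extend holomorphically to a complex neighbourhood of $\overline B$ independent of $h$.

Take $\chi,\chi_1\in C_0^\infty(B;[0,1])$ with $\chi=1$ near $\overline{B'}$ and $\chi_1=1$ on the support of $\chi$. For a real unit vector $e$ and small $s\ge0$, put $W_s(x)=w(x+is\chi(x)e)$. By the chain rule, \eqref{weq} becomes
$$-h^2a^{ij}\partial_i\partial_jW_s+h\,b^j\partial_jW_s+c_0W_s=0 .$$
Here $a^{ij}=g^{ij}+O(s)$ has bounded first derivatives, $b=2\nabla d_E+O(s+h)$, and $c_0=O(\epsilon)$. Multiply by $\chi_1^2\overline{W_s}$, integrate, and take real parts. Since $\nabla d_E$ is real, an integration by parts shows that it contributes $O(h)\|W_s\|^2$. With norms in $L^2(B)$, we get
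$$\|\chi_1h\partial W_s\|^2\le C(s+h)\|\chi_1h\partial W_s\|\,\|W_s\|+C\epsilon\|W_s\|^2 .$$
Hence $\|\chi_1h\partial W_s\|\le C(s+\sqrt\epsilon)\|W_s\|$. The chain rule also gives $|\partial_sW_s|\le C\chi|\partial W_s|$. By Gronwall's inequality and \eqref{agmon},
$$\|W_s\|\le e^{C(s^2+s\sqrt\epsilon)/h}\|W_0\|\le e^{C_N\epsilon/h},\qquad 0\le s\le(N+1)\sqrt\epsilon .$$
This bounds $w(\cdot+i\xi)$ in $L^2(\{\chi=1\})$ for all $|\xi|\le(N+1)\sqrt\epsilon$. The mean value inequality on complex balls of radius $\sqrt\epsilon$ and \eqref{absorb} finish the proof.
\end{proof}

Let $H\subset\Reg$ be a compact embedded analytic curve transversal to the rays. If $H$ has endpoints, we assume that it continues analytically past them. Suppose that $u_h$ is $\epsilon$-controlled at every point of $\pi(H)$. Let $\Gamma$ be an arclength parametrization of $H$, and put $\Psi=w\circ\Gamma$.

By \eqref{point}, for each parameter $s_0$ there is a real $s_1$ with $|s_1-s_0|\le C_6\sqrt\epsilon$ and $|\Psi(s_1)|\ge e^{-C\epsilon/h}$. By Lemma \ref{complex}, $\Psi$ is holomorphic and bounded by $e^{C\epsilon/h}$ on the disc $|s-s_1|\le4C_6\sqrt\epsilon$. Jensen's formula shows that $\Psi$ has at most $C\epsilon/h$ zeros in the concentric disc of half the radius. That disc contains the interval $|s-s_0|\le C_6\sqrt\epsilon$. Since $O(\epsilon^{-1/2})$ such intervals cover $H$, we obtain the following bound for $Z_{u_h}:=\{u_h=0\}$.

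\begin{theo}\label{thm4}
Let $n=2$, let $(M,g,V)$ be analytic, and let $H\subset\Reg$ be a compact analytic curve transversal to the rays, as above. There are $C,\epsilon_0,h_0>0$ such that, if \eqref{range} holds and $u_h$ is $\epsilon$-controlled at every point of $\pi(H)$, then
$$\#\{Z_{u_h}\cap H\}\le C\sqrt\epsilon\,h^{-1}.$$
\end{theo}

\begin{rem}\label{littleo}
Suppose that $E(h)\to E$ and that $\pi(H)$ consists of full control points. A finite cover of $\pi(H)$ by balls of radius $\epsilon/2$ shows that the hypothesis holds for each fixed small $\epsilon$ and all small $h$. Thus $\#\{Z_{u_h}\cap H\}=o(h^{-1})$.
\end{rem}

\section{Sharpness and eigenfunction control: examples}\label{examples}

\subsection{Counterexample: $\tau_0=1$ fails past the cut locus}\label{counter}
Let $M=\R^2/(10\Z)^2$ be flat, and take $E=1$ and $r_0=1/4$. Let $V_0$ equal $x_1^2+2x_2^2$ for $|x|\le3$ and exceed $1$ elsewhere. The caustic is an ellipse whose least radius of curvature is $1/2$. So Fermi coordinates $(y',y_n)$ are defined for $|y_n|<1/2$, and $\partial_{y_n}V_0\ge2-4|y_n|\ge1$ on $U_E(r_0)$. We let $y'$ be signed arclength from the nearer of the vertices $p_\pm=(\pm1,0)$.

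Choose $b_1\in C_0^\infty((\frac1{16},\frac12);[0,1])$ nondecreasing on $[0,\frac14]$ and equal to $1$ on $[\frac18,\frac14]$. Choose an even $b_2\in C_0^\infty((-1,1);[0,1])$ with $b_2(0)=1$. For a small fixed $\varsigma>0$, put
$$V=V_0+\varsigma^{-2}\,b_1(y_n)\,b_2(y'/\varsigma).$$
The allowed region is unchanged, and the monotonicity assumption of \cite{TW} holds in $U_E(r_0)$.

By symmetry, the rays from $p_\pm$ follow the $x_1$-axis. Their $g_E$-length up to the points $z_\pm$ where $y_n=\frac3{16}$ is at least $1/(16\varsigma)$. On the other hand, one can go from $z_\pm$ along $\{y_n=\frac3{16}\}$ to $y'=\varsigma$, and then along the normal to $\Lambda_E$. This path has $g_E$-length $O(1)$, uniformly in $\varsigma$. So for small $\varsigma$, the minimal rays from $p_\pm$ end before reaching the closure of $A:=A(\frac3{16},\frac7{32})$.

We now construct the eigenfunctions. The oscillator $P_0=-h^2\Delta+x_1^2+2x_2^2$ on $\R^2$ has eigenvalues $h(2j+1)+\sqrt2\,h(2k+1)$. Take $h=(2j+1+\sqrt2)^{-1}$ with $j\to\infty$. Then $1$ is a simple eigenvalue. Since $\dist(\sqrt2\,k,\Z)\ge c/k$ for $k\ge1$, it is at distance at least $ch^2$ from the rest of the spectrum. Its normalized eigenfunction $e_h$ is the $j$-th Hermite function in $x_1/\sqrt h$ times a multiple of $e^{-x_2^2/(\sqrt2h)}$.

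Let $\chi$ equal $1$ near $\Omega_E$ and be supported where $V=x_1^2+2x_2^2$. Then $\chi e_h$ is a quasimode on $M$ with error $O(e^{-c/h})$. So there is an eigenvalue $E(h)=1+O(e^{-c/h})$; let $u_h$ be a normalized eigenfunction for it. By \eqref{agmon}, $(P_0-1)\chi u_h=O(e^{-c/h})$ and $\|\chi u_h\|\to1$. The spectral gap then gives
$$\chi u_h=\alpha_he_h+O_{L^2}(e^{-c/h}),\qquad|\alpha_h|\to1 .$$

The measures $|e_h|^2dx$ converge to the arcsine law on the segment $[p_-,p_+]$. Hence $u_h$ satisfies the control assumption of \cite{TW} with $N=0$. Because of the Gaussian factor, the only control points are $p_\pm$. By Theorem \ref{thm2}, no point of $\overline A$ is saturated. Compactness and \eqref{local} give
$$\|e^{d_E/h}u_h\|_{H^1_h(A)}=O(e^{-c/h})$$
for some $c>0$. Thus \eqref{tw} fails with $\tau_0=1$.

\subsection{Optimality of the powers of $\epsilon$}\label{optimal}
Here we use an angular momentum barrier, as in the examples of \cite{CT1,TW}, but with a small momentum. Let $M=(\R/2\pi\Z)^2$, $V=-\cos x_1$ and $E=0$. Then $\Lambda_E=\{x_1=\pm\pi/2\}$ and $\Cut=\{x_1=\pi\}$.

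Let $(h\log\frac1h)^{2/3}\le\epsilon\le\epsilon_0$. By the Bohr--Sommerfeld rule, $-h^2\partial_{x_1}^2+V$ has an eigenvalue $\nu=-\epsilon/4+O(h)$. Let $f$ be a real normalized eigenfunction for it, and let $m$ be an integer nearest to $\sqrt\epsilon/(2h)$. Then
$$u_h=\pi^{-1/2}f(x_1)\cos(mx_2)$$
is a normalized eigenfunction with $E(h)=\nu+h^2m^2=O(h)$.

We use the classical turning point asymptotics for $f$ \cite[Chapter 11]{Ol}. Where $\nu-V\gg h^{2/3}$, they read
$$f=\alpha\,(\nu-V)^{-1/4}\big(\cos(\Phi/h)+o(1)\big),\qquad\Phi'=\sqrt{\nu-V},\quad|\alpha|\asymp1 .$$
Where $V-\nu\gg h^{2/3}$ and $x_1$ stays away from $\pi$, they give $|f|\asymp(V-\nu)^{-1/4}e^{-d_\nu/h}$.

Since $\epsilon^{3/2}/h\to\infty$, the integral of $f^2$ over $[\frac\pi2-\frac\epsilon2,\frac\pi2-\frac\epsilon3]$ is comparable to $\sqrt\epsilon$. Likewise, the integral of $\cos^2(mx_2)$ over any interval of length $\epsilon$ is comparable to $\epsilon$. So $\|u_h\|^2_{L^2(B(y,\epsilon))}\ge c\epsilon^{3/2}\ge h$, and $u_h$ is $\epsilon$-controlled at every $y\in\Lambda_E$. On a compact set $K\subset\Reg$ we have $d_\nu\ge d_E+c\epsilon$. Therefore
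$$\sup_Ke^{d_E/h}|u_h|\le Ce^{-c\epsilon/h}.$$
So the loss in Theorems \ref{thm1} and \ref{thm3} has the right order. Moreover, $u_h$ has $2m\sim\sqrt\epsilon/h$ zeros on each circle $\{x_1=\mathrm{const}\}\subset\Reg$, so Theorem \ref{thm4} is sharp as well.

Finally, let $0<\lambda<3/2$ and repeat the construction with $\epsilon_1=\epsilon^\vartheta$ in place of $\epsilon$, where $2\lambda/3<\vartheta<1$. For small $\epsilon$, the asymptotics beyond the turning point give
$$\|u_h\|_{L^2(B(y,\epsilon))}\ge e^{-C\epsilon_1^{3/2}/h}\ge e^{-\epsilon^\lambda/h}.$$
The loss is now $e^{-c\epsilon_1/h}$, and $\epsilon_1/\epsilon\to\infty$ as $\epsilon\to0$. So Theorem \ref{thm1} fails if the exponent $3/2$ in Definition \ref{control} is replaced by $\lambda$.

\subsection{Eigenfunctions satisfying control}
Suppose that $E(h)\to E$ and that $|u_h|^2dv_g$ converges weakly. Every point of $\Lambda_E$ in the support of the limit is then a full control point. In particular, if $u_h$ equidistributes on the energy surface $\{|\xi|_g^2+V=E\}$, then \eqref{ldp} holds on the whole forbidden region, and Remark \ref{littleo} applies on analytic surfaces. When the Hamiltonian flow on the energy surface is ergodic, a density-one family of the eigenfunctions with eigenvalues in a window of size $O(h)$ about $E$ equidistributes \cite{HMR}.

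Controlled eigenfunctions also exist with no dynamical assumption. Fix a small $\epsilon>0$, and let $u_{j,h}$ be an orthonormal eigenbasis with eigenvalues $E_j(h)$. The local Weyl law (see \cite[Chapter 15]{Zw}) states that, for $\chi\in C^\infty(M)$,
$$(2\pi h)^n\sum_{|E_j(h)-E|\le\epsilon}\int_M\chi\,|u_{j,h}|^2\,dv_g\longrightarrow\int_{\{|\,|\xi|_g^2+q\,|\le\epsilon\}}\chi(x)\,dx\,d\xi .$$
Apply this with $\chi=1$ and with a bump function supported in $B(y,\epsilon)$, $y\in\Lambda_E$. It follows that a positive proportion of the eigenfunctions in the window have norm at least $c(\epsilon)>0$ on $B(y,\epsilon)$. Consequently, for every smooth potential, every $x\in\Reg$ and every small fixed $\epsilon$, the two-sided bound \eqref{upshot1} holds for a positive proportion of these eigenfunctions as $h\to0$.

\begin{thebibliography}{HMR}

\bibitem[CT1]{CT1} Y. Canzani and J. A. Toth, \emph{Nodal sets of Schr\"odinger eigenfunctions in forbidden regions}, Ann. Henri Poincar\'e 17 (2016); arXiv:1502.00732.

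\bibitem[CT2]{CT2} Y. Canzani and J. A. Toth, \emph{Lower bounds for eigenfunction restrictions in lacunary regions}, arXiv:2207.05607.

\bibitem[DM]{DM} M. Dalla Venezia and A. Martinez, \emph{Widths of highly excited shape resonances}, arXiv:1603.06791.

\bibitem[GT]{GT} J. Galkowski and J. A. Toth, \emph{Lower bounds for Steklov eigenfunctions}, arXiv:2112.11415.

\bibitem[Hel]{Hel} B. Helffer, \emph{Semi-classical analysis for the Schr\"odinger operator and applications}, Lecture Notes in Math. 1336, Springer, 1988.

\bibitem[HMR]{HMR} B. Helffer, A. Martinez and D. Robert, \emph{Ergodicit\'e et limite semi-classique}, Comm. Math. Phys. 109 (1987), 313--326.

\bibitem[HS]{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem[KKL]{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

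\bibitem[LL]{LL} C. Laurent and M. L\'eautaud, \emph{Uniform observation of semiclassical Schr\"odinger eigenfunctions on an interval}, arXiv:2203.03271.

\bibitem[Ma]{Ma} A. Martinez, \emph{Estimations de l'effet tunnel pour le double puits. II: \'etats hautement excit\'es}, Bull. Soc. Math. France 116 (1988), 199--229.

\bibitem[MN]{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957), 271--290.

\bibitem[Ol]{Ol} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[TW]{TW} J. A. Toth and X. Wu, \emph{Reverse Agmon estimates in forbidden regions}, Ann. Henri Poincar\'e 21 (2020); arXiv:1804.06380.

\bibitem[TZ]{TZ} J. A. Toth and S. Zelditch, \emph{Counting nodal lines which touch the boundary of an analytic domain}, J. Differential Geom. 81 (2009), 649--686.

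\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem[Wu]{Wu} X. Wu, \emph{Improved lower bound for analytic Schr\"odinger eigenfunctions in forbidden regions}, arXiv:2108.08519.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
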